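\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[A short proof of the Tate-Voloch conjecture for Siegel spaces]
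{A short proof of the Tate-Voloch conjecture for a product of Siegel moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qiu's theorem that, in a product of Siegel moduli
spaces, the nonzero $p$-adic distances from ordinary CM points to a fixed closed
subvariety have a positive lower bound. The proof counts points in the fibers of
the canonical lifting of Frobenius. It uses only classical Serre-Tate theory and
commutative algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We reprove the main theorem of Qiu \cite{Qiu} without perfectoid spaces and
without global Serre-Tate coordinates.

\subsection{Tate-Voloch conjecture}
Fix a prime $p$. Put $k=\bar\BF_p$, $W=W(k)$ and $L=W[\frac1p]$, and let
$\|\cdot\|$ be the $p$-adic norm on $\bar L$. Consider a product $X$ of Siegel
moduli spaces over $L$. No condition is imposed on the levels, at $p$ or
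elsewhere.

\begin{thm}[{Qiu \cite[Theorem 1.1]{Qiu}}]\label{main}
For every closed subvariety $Z\subset X_{\bar L}$ there is $c>0$ such that $Z$
contains all ordinary CM points $x\in X(\bar L)$ with $d(x,Z)\leq c$.
\end{thm}

Here a CM point is ordinary if the corresponding abelian varieties have ordinary
reduction. To define the distance, take any integral model of $X_{\bar L}$ and
any finite cover of it by affine opens $U_i$ flat over $\CO_{\bar L}$. Then
$$d(x,Z)=\sup\{\|f(x)\|:\ x\in U_i,\ f\in\CO(U_i),\ f|_{Z\cap U_i}=0\}.$$
Our proof applies directly to each such choice. It also gives Qiu's version of
the theorem for formal subschemes, see Corollary \ref{formal}. We make no claim
about the effectivity of $c$.

\begin{rmk}
(1) Tate and Voloch \cite{TV} made their conjecture for torsion points of
semi-abelian varieties. For semi-abelian varieties over $\bar\BQ_p$ it is a
theorem of Scanlon \cite{Sca0,Sca}; see also Corpet \cite{Cor}. Habegger
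\cite{Hab} proved the analog for powers of the modular curve, and showed that it
fails for CM points with supersingular reduction.

(2) Two special cases of Theorem \ref{main} are older than \cite{Qiu}. Canonical
liftings are covered by the work of Buium \cite{Bui} on liftings of Frobenius;
see also Xie \cite{Xie}. CM points in a single residue disc are covered by the
work of Monsky \cite{Mon} and Serban \cite{Ser} on power series. The difficulty
is to let the residue disc and the order of the CM point vary together. We
assume neither special case.

(3) The only proof of the general case that we know of is Qiu's (see also the
survey \cite{Vol}). It moves the problem to characteristic $p$ by means of the
ordinary perfectoid Siegel space and Scholze's approximation lemma, and then
proves a version of Serban's estimates in families over the Igusa tower, using
Chai's global Serre-Tate theory. None of these tools appears below.
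\end{rmk}

\subsubsection{Idea of the proof of Theorem \ref{main}}
Let $x_n$ be a sequence of ordinary CM points, and $Y$ the smallest analytic
subvariety which it approaches along an ultrafilter. We want to show that
$x_n\in Y$. Each residue disc is a torus, in which the CM points are torsion and
the canonical lifting $\phi$ of Frobenius acts as the $p$-th power. Let $D_j$ be
the degree of $\phi^j$ on $Y$, and $r$ the largest integer such that
$D_j\geq p^{jr}$ for all $j$. These numbers do not refer to a residue disc, and
they supply all the uniformity that we need.

First, every point of $Y$ lies on a translate, contained in $Y$, of a group
isomorphic to $(\BQ_p/\BZ_p)^r$ (Proposition \ref{tori}). So a whole coset
$x_nH_n$ of such a group approaches $Y$. Second, $x_n$ has bounded order modulo
$H_n$, since otherwise the Galois conjugates of $x_nH_n$ would give too many
points in the fibers of $\phi^j$. Third, $\phi$ maps $H_n$ onto itself, while it
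contracts the distance to an invariant subvariety (Lemma \ref{contract}). This
turns proximity into membership.

The contraction in the third step adapts Buium's use of $p$-derivations
\cite{Bui}. The idea of using Galois conjugation to produce translations goes
back to Boxall \cite{Box}. It was applied to the Tate-Voloch conjecture by
Corpet \cite{Cor}, who also uses the field $\Omega$ of \ref{ideals}, following
Hrushovski. In the semi-abelian case one can divide by the stabilizer of a
subvariety. There is no such quotient here, and our main point is that the
degrees $D_j$ can take its place.

\subsection{Organization of the paper}
Section \ref{sequences} contains two general lemmas on sequences of $p$-adic
points. Section \ref{ST} states what we use from Serre-Tate theory. Theorem
\ref{main} is proved in Section \ref{proof}.

\section{Sequences of points}\label{sequences}

Fix a nonprincipal ultrafilter on $\BN$. ``Almost all $n$'' means all $n$ in
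some member of it, and limits in $n$ are taken along it. Thus bounded real
sequences converge, and if for each $n$ one of finitely many alternatives holds,
then one of them holds for almost all $n$. A sequence needs to be defined only
for almost all $n$.

\subsection{Two prime ideals}\label{ideals}
Let $\Omega$ be the ring of bounded sequences in $\bar L$ modulo those tending
to $0$. It is a field, since a bounded sequence not tending to $0$ is bounded
away from $0$ for almost all $n$.

Let $A$ be a ring and $x_n:A\to\bar L$ a sequence of homomorphisms, written
$f\mapsto f(x_n)$. Call it \emph{bounded} if $(f(x_n))_n$ is bounded for each
$f\in A$. It then induces a homomorphism $A\to\Omega$, and two prime ideals
$Q\subset P$ of $A$:
$$Q=\{f: f(x_n)=0\text{ for almost all }n\},\qquad
P=\{f: f(x_n)\to0\}=\ker(A\to\Omega).$$

\begin{lem}\label{integral}
Let $A$ be integral over a subring $A_0$ on which the sequence is bounded. Then
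it is bounded on $A$. If moreover $P\cap A_0\subset Q$, then $P=Q$.
\end{lem}

\begin{proof}
The roots of monic polynomials with bounded coefficients are bounded. In an
integral extension, two nested primes lying over the same prime are equal.
\end{proof}

\subsection{Approximation by zeros}
Let $R$ be a quotient of the ring $W\langle t_1,\dots,t_m\rangle$ of restricted
power series. A \emph{point} of $R$ is a $W$-algebra homomorphism from $R$ to
the ring of integers of a finite extension of $L$ in $\bar L$. Every sequence of
points is bounded, and its ideal $P$ does not contain $p$. For two points, put
\begin{equation}\label{metric}
\|x-y\|=\sup_{f\in R}\|f(x)-f(y)\|=\max_i\|t_i(x)-t_i(y)\|.
\end{equation}
The following lemma is a standard form of Hensel's lemma (compare \cite{Gre}).

\begin{lem}\label{hensel}
Let $x_n$ be a sequence of points of $R$, with ideal $P$ as in \ref{ideals}.
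There are points $y_n$ of $R$ at which $P$ vanishes such that $\|x_n-y_n\|\to0$.
\end{lem}

\begin{proof}
Replacing $P$ by its preimage, we may assume
$R=W\langle t_1,\dots,t_m\rangle$. Let $e=\hgt P$. An affinoid domain in
characteristic $0$ is generically smooth. Applying this to $(R/P)[\frac1p]$ and
clearing denominators, we find $f_1,\dots,f_e\in P$, an $e\times e$ minor
$\Delta\notin P$ of the matrix $(\partial f_i/\partial t_l)$, and $h\notin P$
with $hP\subset(f_1,\dots,f_e)$.

Now $\alpha_n=\max_i\|f_i(x_n)\|$ tends to $0$, while $\|\Delta(x_n)\|$ and
$\|h(x_n)\|$ have positive limits. So $\alpha_n<\|\Delta(x_n)\|^2$ for almost
all $n$. Newton's method in the $e$ variables of the minor gives a common zero
$y_n$ of the $f_i$ with $\|x_n-y_n\|\leq\alpha_n/\|\Delta(x_n)\|\to0$. For
almost all $n$ we have $h(y_n)\neq0$, and then $P$ vanishes at $y_n$.
\end{proof}

\section{Serre-Tate theory}\label{ST}

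\subsection{Serre-Tate rings}
Let $\sigma$ be the Frobenius automorphism of $W$. Let $R$ be the $p$-adic
completion of a smooth $W$-algebra of relative dimension $d$, and $\phi$ a
$\sigma$-semilinear ring endomorphism of $R$ with $\phi(f)\equiv f^p\bmod p$.
Each maximal ideal $z$ of $R$ contains $p$, so $\phi$ extends continuously to
the completion $\Lambda_z$ of $R$ at $z$.

\begin{defn}
We call $(R,\phi)$ a \emph{Serre-Tate ring} if for every $z$ there are
coordinates
$$\Lambda_z=W[[q_1-1,\dots,q_d-1]]\quad\text{with}\quad\phi(q_i)=q_i^p.$$
\end{defn}

Fix such coordinates for every $z$. No compatibility between different $z$ is
required. The coordinates identify the residue disc $T_z$, that is, the set of
points of $R$ reducing to $z$, with the multiplicative group
$\{q\in\bar L:\|q-1\|<1\}^d$. A \emph{torsion point} of $R$ is a torsion element
of some $T_z$. The torsion subgroup of $T_z$ is
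$\mu_{p^\infty}^d\simeq(\BQ_p/\BZ_p)^d$.

\begin{lem}\label{disc}
Let $f\in R$ and $x\in T_z$.

(1) Translations of $T_z$ preserve the distance \eqref{metric}. Distinct torsion
points of $T_z$ are at distance at least $\|p\|$.

(2) If $\eta\in T_z[p^j]$, then $\phi^j(f)(x\eta)=\phi^j(f)(x)$.

(3) If $x$ is torsion, then $\|f(x^u)\|=\|f(x)\|$ for every integer $u$ prime to
$p$.

(4) If $x$ is torsion, then $\|\phi(f)(x)\|=\|f(x^p)\|$.
\end{lem}

\begin{proof}
As $R$ is dense in $\Lambda_z$, we have $\|x-y\|=\max_i\|q_i(x)-q_i(y)\|$ on
$T_z$. This gives (1). For (2), note that $\phi^j(f)$ is a power series in the
$q_i^{p^j}-1$. Since $\Gal(L(\mu_{p^\infty})/L)=\BZ_p^\times$, the values
$f(x^u)$ and $f(x)$ are conjugate over $L$, which gives (3). Finally, $\sigma$
extends to an isometric automorphism of $L(\mu_{p^\infty})$ fixing
$\mu_{p^\infty}$, and $\phi(f)(x)=\sigma(f(x^p))$ for torsion $x$.
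\end{proof}

\subsection{The ordinary locus}\label{ordinary}
Fix $N\geq3$ prime to $p$. Let $X_0$ be a product of Siegel moduli schemes over
$W$ with principal level $N$. It is smooth and of finite type over $W$. Let
$X_0^\ord$ be the open subscheme obtained by removing the non-ordinary locus of
the special fiber.

\begin{prop}[Serre-Tate, see \cite{Kat,dJN}]\label{classical}
Let $\Spec A\subset X_0^\ord$ be an affine open subscheme and $R$ the $p$-adic
completion of $A$. Then $R$ has a structure of Serre-Tate ring for which all CM
points of $R$ are torsion points.
\end{prop}

\begin{proof}
This is a restatement of three classical facts. We give them for one Siegel
moduli scheme; they pass to products factor by factor.

(a) The formal deformation space of an ordinary principally polarized abelian
variety $E$ over $k$ is the formal torus
$\Hom_{\BZ_p}(\Sym^2T_pE,\widehat{\mathbb G}_m)$ over $W$
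\cite[Theorem 2.1]{Kat}. A basis of $\Sym^2T_pE$ gives the coordinates $q_i$.

(b) Dividing an abelian scheme by the connected part of its $p$-torsion defines
a lifting of Frobenius on the $p$-adic completion of the ordinary locus over
$\BZ_p$. Let $\phi$ be its $\sigma$-semilinear extension to $W$. Then
$\phi(q_i)=q_i^p$ \cite[Lemmas 4.1.1 and 4.1.2]{Kat}. As $\phi$ lifts the
absolute Frobenius, it preserves every open formal subscheme, and so acts on
$R$.

(c) At a CM lifting of $E$, the values of the $q_i$ are roots of unity of
$p$-power order \cite[3.2]{dJN}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Throughout \ref{buium}--\ref{torsion}, $(R,\phi)$ is a Serre-Tate ring of
relative dimension $d$. We show that $P=Q$ for every sequence of torsion points
of $R$, and then deduce Theorem \ref{main}.

\subsection{A variant of Buium's theorem}\label{buium}
For a set $H$ of points and $f\in R$, put $\|f\|_H=\sup_{x\in H}\|f(x)\|$.

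\begin{lem}\label{contract}
For each $n$, let $H_n$ be a divisible group of torsion points in some residue
disc. If $f\in R$ and $\|f\|_{H_n}\to0$, then $f$ vanishes on $H_n$ for almost
all $n$.
\end{lem}

\begin{proof}
The ideal $J=\{g\in R:\|g\|_{H_n}\to0\}$ is finitely generated, so
$\beta_n=\sup_{g\in J}\|g\|_{H_n}$ tends to $0$. Let $g\in J$ and write
$\phi(g)=g^p+pg'$ with $g'\in R$. Since $H_n$ is divisible, Lemma \ref{disc} (4)
gives $\|\phi(g)\|_{H_n}=\|g\|_{H_n}$. Hence $\phi(g)\in J$, so $pg'\in J$, and
so $g'\in J$. Therefore
$$\|g\|_{H_n}=\|g^p+pg'\|_{H_n}\leq\max\{\beta_n^p,\|p\|\beta_n\}.$$
Taking the supremum over $g$ gives $\beta_n\leq\max\{\beta_n^p,\|p\|\beta_n\}$.
Thus $\beta_n=0$ whenever $\beta_n<1$.
\end{proof}

\subsection{Degrees of Frobenius and translates of tori}\label{degrees}

\subsubsection{Fibers of Frobenius}
Regard $R$ as a module over itself through $\phi^j$. Modulo $p$ it is locally
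free of rank $p^{jd}$, because $R/p$ is smooth over the perfect field $k$. By
$p$-adic completeness and Nakayama's lemma, this module is finite and locally
generated by $p^{jd}$ elements.

Let $P$ be a prime ideal of $R$ not containing $p$. For $j\geq1$, let $R_j$ be
the image of $\phi^j(R)$ in $R/P$, and put
$$D_j=[\Frac(R/P):\Frac R_j].$$
Then $1\leq D_j\leq p^{jd}$. Let $r=r(P)\geq0$ be the largest integer such that
\begin{equation}\label{rank}
D_j\geq p^{jr}\quad\text{for all }j\geq1.
\end{equation}

\begin{lem}\label{fiber}
Let $\xi:R\to K$ be a homomorphism to a field, with kernel $P$. There are at
most $p^{jd}$ homomorphisms $\xi':R\to K$ with
$\xi'\circ\phi^j=\xi\circ\phi^j$. At most $D_j$ of them vanish on $P$, and
exactly $D_j$ do if $K$ is algebraically closed.
\end{lem}

\begin{proof}
The $\xi'$ are the $K$-points of the $K$-algebra $R\otimes_{\phi^j(R)}K$, whose
dimension is at most $p^{jd}$. Since $R/P$ is finite over $R_j$ and $\xi$ is
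injective on $R_j$, those vanishing on $P$ correspond to the extensions of
$\xi:\Frac R_j\to K$ to $\Frac(R/P)$. These fields have characteristic $0$, so
the extension is separable.
\end{proof}

\subsubsection{Translates of tori}

\begin{prop}\label{tori}
Let $y\in T_z$ be a point at which $P$ vanishes. There is a subgroup
$H\simeq(\BQ_p/\BZ_p)^r$ of $T_z$ such that $P$ vanishes on $yH$.
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda_z$ and $\bar\Lambda=\Lambda\otimes_W\bar L$. Call a prime
of $\bar\Lambda$ a \emph{branch} if it is minimal over $P\bar\Lambda$. We first
check that there are finitely many branches, and that each of them lies over $P$
and has height $\hgt P$.

The maps $R\to\Lambda[\frac1p]\to\bar\Lambda$ are flat, and the second is
integral. By going-down, a branch $\fP$ lies over a prime $\fp$ of $\Lambda$
minimal over $P\Lambda$, and $\fp$ lies over $P$. Moreover
$\hgt\fP=\hgt\fp=\hgt P$ \cite[Theorems 9.3, 9.5 and 15.1]{Mat}. There are
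finitely many such $\fp$. For each of them, a system of parameters
$p,u_1,\dots,u_e$ makes $\Lambda/\fp$ a finite extension of
$W[[u_1,\dots,u_e]]$. Since $\Frac(W[[u_1,\dots,u_e]])\otimes_L\bar L$ is a
field, the ring $\Frac(\Lambda/\fp)\otimes_L\bar L$ is artinian. So only
finitely many primes of $\bar\Lambda$ lie over $\fp$. This completes the check.
It follows that every prime of $\bar\Lambda$ of height $\hgt P$ containing
$P\bar\Lambda$ is a branch.

Let $s$ be the number of branches, and choose a branch $\fP$ contained in the
kernel of $y:\bar\Lambda\to\bar L$. A torsion point $\eta\in T_z$ acts on
$\bar\Lambda$ by the translation $\tau_\eta:q_i\mapsto q_i(\eta)q_i$, so that
$(\tau_\eta f)(y)=f(y\eta)$. Let $G\subset\mu_{p^\infty}^d$ be the stabilizer of
$\fP$. If $f\in P$ and $\eta\in G$, then $\tau_\eta f\in\fP$. Hence $P$ vanishes
on $yG$. It remains to show that $G$ is large.

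Let $K$ be an algebraic closure of $\Frac(\bar\Lambda/\fP)$ and
$\xi:\bar\Lambda\to K$ the natural map. Its restriction to $R$ has kernel $P$.
For $\eta\in T_z[p^j]$, let $\xi_\eta$ be the restriction of $\xi\circ\tau_\eta$
to $R$. The $\xi_\eta$ all agree with $\xi$ on $\phi^j(R)$, which $\tau_\eta$
fixes. They are pairwise distinct, because $y$ factors through $\bar\Lambda/\fP$
and the points $y\eta$ are distinct. As there are $p^{jd}$ of them, they are all
the homomorphisms in Lemma \ref{fiber}. So $D_j$ of them vanish on $P$.

For each of these $D_j$ elements $\eta$, the prime $\tau_\eta^{-1}(\fP)$
contains $P\bar\Lambda$ and has height $\hgt P$, so it is one of the $s$
branches. Two elements giving the same branch differ by an element of $G[p^j]$.
By \eqref{rank},
$$\#G[p^j]\geq D_j/s\geq p^{jr}/s\quad\text{for all }j\geq1.$$
Like every subgroup of $(\BQ_p/\BZ_p)^d$, the group $G$ is the product of a
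finite group and some $(\BQ_p/\BZ_p)^{r'}$. Letting $j\to\infty$, we get
$r'\geq r$.
\end{proof}

\subsection{Sequences of torsion points}\label{torsion}

\begin{thm}\label{PQ}
Let $x_n$ be a sequence of torsion points of $R$. Then its ideals $P$ and $Q$
are equal.
\end{thm}

\begin{proof}
Let $D_j$ and $r$ be attached to $P$ as in \ref{degrees}. By the maximality of
$r$, we can fix $j\geq1$ with
\begin{equation}\label{small}
D_j<p^{j(r+1)}.
\end{equation}

\emph{Step 1: a coset through $x_n$.}
Take $y_n$ as in Lemma \ref{hensel} and put $\ep_n=\|x_n-y_n\|$, so that
$\ep_n\to0$. For almost all $n$ we have $\ep_n<1$, so $x_n$ and $y_n$ lie in the
same residue disc. Proposition \ref{tori} gives a subgroup
$H_n\simeq(\BQ_p/\BZ_p)^r$ of this disc such that $P$ vanishes on $y_nH_n$.
Since translations are isometries,
\begin{equation}\label{coset}
\|f\|_{x_nH_n}\leq\ep_n\quad\text{for all }f\in P.
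\end{equation}

\emph{Step 2: we have $x_n^{p^j}\in H_n$ for almost all $n$.}
Let $G_n$ be the group generated by $x_n^p$ and $H_n$. As $H_n$ is divisible,
every element of $x_nG_n$ has the form $(x_n\eta)^u$ with $\eta\in H_n$ and
$u\equiv1\bmod p$. So Lemma \ref{disc} (3) improves \eqref{coset} to
\begin{equation}\label{bigcoset}
\|f\|_{x_nG_n}\leq\ep_n\quad\text{for all }f\in P.
\end{equation}
Suppose that $x_n^{p^j}\notin H_n$ for almost all $n$. Then $G_n/H_n$ is a
cyclic $p$-group of order at least $p^j$. The divisible group $H_n$ is a direct
factor of $G_n$, so $G_n[p^j]$ has $M=p^{j(r+1)}$ elements
$\eta_{n,1},\dots,\eta_{n,M}$.

Let $\xi,\xi_1,\dots,\xi_M:R\to\Omega$ be induced by the sequences
$x_n,x_n\eta_{n,1},\dots,x_n\eta_{n,M}$. The kernel of $\xi$ is $P$. Each
$\xi_a$ vanishes on $P$ by \eqref{bigcoset}, and agrees with $\xi$ on
$\phi^j(R)$ by Lemma \ref{disc} (2). If $a\neq b$, then
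$\|x_n\eta_{n,a}-x_n\eta_{n,b}\|\geq\|p\|$ by Lemma \ref{disc} (1), so $\xi_a$
and $\xi_b$ differ on one of the finitely many $t_i$ in \eqref{metric}. Thus
Lemma \ref{fiber} gives $M\leq D_j$, contradicting \eqref{small}.

\emph{Step 3: contraction.}
By Step 2, for almost all $n$ the $p^j$-th power maps $x_nH_n$ onto $H_n$. Let
$f\in R$ with $\phi^j(f)\in P$. By Lemma \ref{disc} (4) and \eqref{coset},
$$\|f\|_{H_n}=\|\phi^j(f)\|_{x_nH_n}\leq\ep_n\to0.$$
By Lemma \ref{contract}, $f$ vanishes on $H_n$ for almost all $n$. Hence
$\|\phi^j(f)(x_n)\|=\|f(x_n^{p^j})\|=0$ for almost all $n$. This shows that
$P\cap\phi^j(R)\subset Q$. Since $R$ is finite over $\phi^j(R)$, Lemma
\ref{integral} gives $P=Q$.
\end{proof}

\begin{cor}\label{formal}
Let $f_1,\dots,f_e\in R\otimes_W\bar L$. There is $c>0$ such that every torsion
point $x$ of $R$ with $\max_i\|f_i(x)\|\leq c$ is a common zero of the $f_i$.
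\end{cor}

\begin{proof}
Otherwise some sequence of torsion points has $P\neq Q$ in $R\otimes_W\bar L$.
This ring is integral over $R[\frac1p]$, so Theorem \ref{PQ} and Lemma
\ref{integral} exclude this.
\end{proof}

Take $R$ as in Proposition \ref{classical}, and let the $f_i$ generate the ideal
of a closed formal subscheme defined over a finite extension of $W$. Then
Corollary \ref{formal} gives the version of Theorem \ref{main} for formal
subschemes in \cite[Section 6]{Qiu}.

\subsection{Proof of Theorem \ref{main}}
Suppose that the theorem fails. Then there are ordinary CM points $x_n\notin Z$
with $d(x_n,Z)\to0$.

We first change the level. Let $X_0$ be as in \ref{ordinary}, with factors of
the same genera as those of $X$. Let $X'$ over $\bar L$ be the corresponding
product with a sufficiently divisible principal level. There are finite
surjective morphisms
$$X_{\bar L}\xleftarrow{\ \pi\ }X'\xrightarrow{\ \pi_0\ }X_{0,\bar L}.$$
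Choose $x_n'\in\pi^{-1}(x_n)$. Then $\pi_0(x_n')$ is an ordinary CM point, so it
extends to a point of $X_0^\ord$ over the ring of integers of a finite extension
of $L$. As $X_0^\ord$ is quasi-compact, one affine open subscheme $\Spec A$
contains almost all of these integral points. By Proposition \ref{classical},
they are torsion points of the $p$-adic completion of $A$. By Theorem \ref{PQ},
their ideals $P$ and $Q$ in $A[\frac1p]$ are equal.

Let $\Spec B=\pi_0^{-1}(\Spec A\otimes_W\bar L)$. The ring $B$ is integral over
$A[\frac1p]$. By Lemma \ref{integral}, the sequence $x_n'$ is bounded on $B$,
and its ideals $P$ and $Q$ in $B$ are equal.

We now return to the distance. One of the opens $U_i$ in its definition contains
almost all $x_n$. The open set $\pi^{-1}(U_{i,\bar L})\cap\Spec B$ is a finite
union of principal opens of $\Spec B$, and one of them, say $\Spec B[\frac1h]$,
contains almost all $x_n'$. Let $f\in\CO(U_i)$ vanish on $Z\cap U_i$. On
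$\Spec B[\frac1h]$, write $\pi^*f=g/h^l$ with $g\in B$ and $l\geq0$. Then
$$\|g(x_n')\|=\|h(x_n')\|^l\,\|f(x_n)\|\leq\|h(x_n')\|^l\,d(x_n,Z)\to0.$$
So $g\in P=Q$, and therefore $f(x_n)=0$ for almost all $n$. Finitely many such
$f$ define $Z$ in $U_{i,\bar L}$. Hence $x_n\in Z$ for almost all $n$, a
contradiction. \qed

\end{document}
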